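\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bit}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\Add}{\textsc{Add}}

\title{Circuit Evaluation in Square-Root Space\\ by Counting Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shalunov (CCC 2026) showed that Boolean circuits with $s$ gates can be evaluated in space $O(\sqrt{s\log s})$. That proof rewires the circuit into blocks of in-degree two, unfolds it into a tree, and calls the Cook--Mertz (STOC 2024) tree evaluation procedure, which in turn rests on low-degree extensions and polynomial interpolation.

We give a short, self-contained proof of the same bound that uses none of these steps. The algorithm is a six-line recursion on two vectors of residues modulo a prime. It is correct because a linear congruence with nonzero slope has exactly one solution.
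\end{abstract}

\section{Introduction}

Williams~\cite{Wil25} showed that a multitape Turing machine running in time $t \ge n$ can be simulated in space $O(\sqrt{t\log t})$. Soon afterwards, Shalunov proved the counterpart for circuits:

\begin{theorem}[Main theorem; Shalunov~\cite{Sha26}]\label{thm:main}
There is a deterministic algorithm that takes a circuit $C$ with $s$ gates and $n\le s$ inputs, together with $x\in\bit^n$, and computes $C(x)$ in space $O(\sqrt{s\log s})$.
\end{theorem}

The known proof (see also Goldreich's summary~\cite{Gol25}) has three stages. First, the circuit is cut into blocks, and its wires are subdivided and gathered into ``cables'' so that each block reads only two others. Second, the graph of blocks is unfolded into an implicitly presented instance of tree evaluation. Third, this instance is solved by the algorithm of Cook and Mertz~\cite{CM24}, in the sharp form given by Goldreich~\cite{Gol24}. That algorithm extends each node's function to a low-degree polynomial over a finite field and interpolates it along a line.

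We prove Theorem~\ref{thm:main} directly. We leave the circuit unchanged, and we neither cite nor first prove a theorem about tree evaluation. The only outside facts we use are Bertrand's postulate and, if the gates arrive unsorted, Savitch's theorem.

\subsection{Technique outline}

Cut the sorted gates into $h\approx\sqrt{s/\log s}$ blocks of $b\approx\sqrt{s\log s}$ gates. A recursion over the blocks has depth about $h$. It can therefore afford $O(\log s)$ private bits per level, along with $O(b)$ bits shared by all levels. Since the shared memory is always in use, a call must return its answer by \emph{adding} it to whatever a register already holds. Two observations make this work.

\paragraph{In-degree does not matter.}
Group the bits entering a block into packets of at most $\lceil\log s\rceil$ bits, with each packet coming from a single earlier block. The input of a block is then a vector of $O(h)$ small integers, each of which is a function of the input of \emph{one} earlier block. We add these integers to the register one at a time, so it is irrelevant how many different blocks they come from.

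\paragraph{Equality can be tested by counting.}
It remains to add $f(u)$ to one register, when our only access to the vector $u$ is to add it to another register with unknown contents. Suppose first that $u$ is a single number modulo a prime $p$. Add it to the register $p$ times, which restores the register, and count how often the register is zero. If $u\neq0$, this happens exactly once. If $u=0$, it happens $0$ or $p$ times. So the count modulo $p$ says whether $u=0$, regardless of the initial contents.

For a vector $u$ we apply the same test to $\|u-a\|^2$, which is an affine function of the pair $(\|u\|^2,u)$. This tests whether $u=a$. We run it for all candidates $a$ together, and add $f(a)$ for the one candidate that matches.

\paragraph{Earlier work.}
The blocks and their size are Shalunov's. Computing by addition to occupied registers goes back to Ben-Or and Cleve~\cite{BC92} and underlies catalytic computation~\cite{BCKLS14}. From Cook and Mertz~\cite{CM24} we take the reuse of a few registers by all levels of the recursion and the summation over all candidate inputs. From Goldreich~\cite{Gol24} we take the idea of storing logarithmically many bits per register entry. Our count is a combinatorial form of the familiar identity $\sum_{t}(c+tz)^{p-1}\equiv -z^{p-1} \pmod p$.

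In the language of coding theory, the squared-distance test is a matching vector family; see Dvir, Gopalan and Yekhanin~\cite{DGY11} for such families. Henzinger, Pyne and Ragavan~\cite{HPR26} brought matching vectors to tree evaluation. Through Shalunov's reduction, they evaluate circuits with $O(\sqrt s)$ free space and $2^{O(s^{\varepsilon})}$ additional catalytic space. Morrison Orozco, Sheffield and Williams~\cite{MSW26} replace algebra by a different combinatorial trick when evaluating shallow circuits catalytically. What is new here, to our knowledge, is the use of packets in place of in-degree reduction and of the distance count in place of interpolation.

\subsubsection*{Outline}
Section~\ref{sec:prelims} fixes conventions, Section~\ref{sec:partition} defines the packets, and Section~\ref{sec:eval} gives the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

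\paragraph{Model and notation.}
Space is the number of bits of work memory; the input $(C,x)$ is read-only. Logarithms are to base $2$, $\|\cdot\|$ is the Euclidean norm, and $\ind{P}$ is $1$ if $P$ holds and $0$ otherwise.

\paragraph{Circuits.}
A circuit is an acyclic list of $s\ge2$ gates. Each gate applies an arbitrary function $\bit^2\to\bit$ to two arguments, each of which is a gate, an input variable or a constant. We compute the value of one designated output gate. Several outputs, or all the gates, can be computed one after another in the same space.

We may assume that every gate comes after the gates that feed it. If not, order the gates by their number of ancestors, breaking ties by index. This number strictly increases along every wire. Reachability in an $s$-vertex directed graph is decidable in space $O(\log^2s)$~\cite{Sav70}, so any entry of the reordered list can be recomputed in that space whenever it is needed. This adds $O(\log^2 s)=O(\sqrt{s\log s})$ to the total.

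\section{Circuit partitioning}\label{sec:partition}

Fix $C$ and $x$, and set
\[
\ell=\lceil\log s\rceil,\qquad h=\bigl\lceil\sqrt{s/\ell}\,\bigr\rceil,\qquad b=h\ell,\qquad k=3h,\qquad A=\{0,\dots,2^\ell-1\}^k .
\]
Then $hb\ge s$ and $\log s\le b=O(\sqrt{s\log s})$, and an element of $A$ takes $3b$ bits.

\begin{lemma}[Packets]\label{lem:packets}
There are vectors $u^{(1)},\dots,u^{(h+1)}\in A$ with $u^{(h+1)}_1=C(x)$, and numbers $k_1,\dots,k_{h+1}\le k$, such that:
\begin{itemize}
\item For $r>k_j$, we have $u^{(j)}_r=0$.
\item For $1\le r\le k_j$, we have $u^{(j)}_r=f_{j,r}(u^{(i)})$ for an index $i=i(j,r)<j$ and an integer-valued function $f_{j,r}$ on $A$. In particular, $k_1=0$.
\item The values $k_j$, $i(j,r)$ and $f_{j,r}(a)$, for any $a\in A$, are computable in space $O(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut the gates into consecutive blocks $B_1,\dots,B_h$ of $b$ gates each; the final blocks may be short or empty. For $j\le h$, let $I_j$ be the set of gates outside $B_j$ that feed a gate of $B_j$. Let $I_{h+1}$ consist of the output gate. In all cases $I_j$ has at most $2b$ gates and lies in the blocks $B_i$ with $i<j$.

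For each $i<j$, cut $I_j\cap B_i$ into consecutive groups of $\ell$ gates, the last possibly smaller. These are the \emph{packets} of $I_j$, numbered in order. Their number is
\[
k_j=\sum_{i<j}\bigl\lceil |I_j\cap B_i|/\ell\bigr\rceil\le 2b/\ell+h=k .
\]
Let $u^{(j)}_r$ be the integer whose binary digits, lowest first, are the values of the gates in packet $r$ of $I_j$. For $r>k_j$ let $u^{(j)}_r=0$. Then $u^{(h+1)}_1=C(x)$.

Let $B_i$ be the block containing packet $r$ of $I_j$, and put $i(j,r)=i$. Define $f_{j,r}(a)$ as follows. Evaluate the gates of $B_i$ in order, reading input variables from $x$, and reading each gate of $I_i$ from the bit of $a$ at the position which that gate occupies in $u^{(i)}$. Return the resulting value of the packet. When $a=u^{(i)}$, every gate of $B_i$ receives its true value, so $f_{j,r}(u^{(i)})=u^{(j)}_r$.

This evaluation stores $b$ gate values. The packets are never stored. Membership in $I_j$ is tested by scanning $B_j$ (or, for $j=h+1$, by comparison with the output gate). Running through the gates with two counters then gives the packet number and bit position of any gate of $I_j$, as well as $k_j$ and $i(j,r)$, in space $O(\log s)$.
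\end{proof}

\section{Circuit evaluation}\label{sec:eval}

Let $p$ be the least prime greater than $k4^\ell$. Bertrand's postulate (for each integer $N\ge1$ there is a prime in $(N,2N]$) gives $\log p=O(\log s)$, so trial division finds $p$ in space $O(\log s)$. Vectors in $\Z_p^{k+1}$ have coordinates $0,\dots,k$. For $u,a\in A$, $y\in\Z_p^{k+1}$ and an integer $t$, define
\[
E(u)=\bigl(\|u\|^2,u_1,\dots,u_k\bigr)\in\Z_p^{k+1},
\qquad
D_a(y,t)=y_0-2\sum_{r=1}^k a_ry_r+t\|a\|^2\in\Z_p .
\]

\begin{lemma}[Equality by counting]\label{lem:count}
For all $u,a\in A$ and $y\in\Z_p^{k+1}$,
\[
\sum_{t=1}^{p}\ind{D_a(y+tE(u),t)=0}\equiv\ind{a\ne u}\pmod p .
\]
\end{lemma}

\begin{proof}
Expanding the definitions gives
\[
D_a(y+tE(u),t)=D_a(y,0)+t\,\|u-a\|^2 .
\]
If $a\neq u$, then $0<\|u-a\|^2<k4^\ell<p$, so exactly one $t\in\{1,\dots,p\}$ makes this zero modulo $p$. If $a=u$, it does not depend on $t$, so the sum is $0$ or $p$.
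\end{proof}

\subsection{Construction}

The algorithm has two global registers, each holding a vector in $\Z_p^{k+1}$. In the following procedure, $X$ and $Y$ name these two registers in either order; their contents are never copied. Arithmetic in lines 5 and 6 is modulo $p$.

\begin{center}
\begin{tabular}{rl}
\multicolumn{2}{l}{$\Add(j,X,Y)$:}\\[2pt]
1 & \textbf{for} $r=1,\dots,k_j$:\\
2 & \quad \textbf{for} $t=1,\dots,p$:\\
3 & \qquad $\Add(i(j,r),Y,X)$\\
4 & \qquad \textbf{for} each $a\in A$:\\
5 & \qquad\quad $c\gets\ind{t=p}-\ind{D_a(Y,t)=0}$\\
6 & \qquad\quad $X_r\gets X_r+c\,f_{j,r}(a)$; \quad $X_0\gets X_0+c\,f_{j,r}(a)^2$
\end{tabular}
\end{center}

To evaluate the circuit, set both registers to zero, run $\Add(h+1,X,Y)$, and output $X_1$.

\subsection{Analysis}

\begin{description}
\item[Correctness]
We show by induction on $j$ that, \emph{whatever the registers initially hold, $\Add(j,X,Y)$ adds $E(u^{(j)})$ to $X$ and leaves $Y$ unchanged.} For $j=1$ the procedure does nothing, and $E(u^{(1)})=0$.

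For $j>1$, consider iteration $r$ of the outer loop. Let $u=u^{(i(j,r))}$, and let $y$ be the contents of $Y$ when the iteration begins. By induction, each call in line 3 adds $E(u)$ to $Y$ and leaves $X$ unchanged. Nothing else modifies $Y$. So after the $t$-th call $Y=y+tE(u)$, and after the $p$-th call $Y=y$ again.

By Lemma~\ref{lem:count}, for each fixed $a$ the $p$ values of $c$ sum to
\[
1-\ind{a\neq u}=\ind{a=u}\quad\text{in }\Z_p .
\]
Hence the net effect of iteration $r$ is to add $f_{j,r}(u)=u^{(j)}_r$ to $X_r$ and its square to $X_0$. The coordinates of $u^{(j)}$ beyond $k_j$ are zero, so the iterations together add $E(u^{(j)})$ to $X$. This completes the induction. In particular, the algorithm outputs $u^{(h+1)}_1=C(x)$.

\item[Space]
The two registers take $O(k\log p)=O(b)$ bits. Since $i(j,r)<j$, the recursion has depth at most $h+1$. A suspended call remembers only $j$, $r$, $t$ and one bit saying which register is its $X$, so the stack takes $O(h\log s)=O(b)$ bits. Lines 4--6 make no recursive calls, so all levels share one workspace for $a$, $c$, and the computations of $D_a$ and $f_{j,r}$. This takes $O(b)$ bits by Lemma~\ref{lem:packets}. The total is $O(b)=O(\sqrt{s\log s})$.
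\end{description}
This proves Theorem~\ref{thm:main}. \qed

\end{document}
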